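\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kon}{\overline{\mathcal{M}}_{0,0}}
\newcommand{\Mb}[1]{\overline{M}_{0,#1}}
\newcommand{\Hh}{H_{\sigma_{1,1}}}
\newcommand{\HH}{H_{\sigma_{2}}}
\newcommand{\ddeg}{D_{deg}}
\newcommand{\dunb}{D_{unb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Effective Cones of Kontsevich Moduli Spaces in Arbitrary Degree}
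\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the effective cone of the Kontsevich space of degree $d$ rational curves in $\PP^r$ up to a universal constant factor, for all $r\geq 2$ and all $d$. The factor tends to $1$ as $r$ tends to infinity, uniformly in $d$. We deduce bounds, also uniform in the degree, for the effective cones of spaces of maps to Grassmannians and for walls in their stable base locus decompositions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minimal Model Program for a moduli space begins with its cone of effective divisors. Coskun, Harris and Starr \cite{CHS1} found this cone for $\Kon(\PP^r,d)$ when $r\geq d$, and Coskun and Starr \cite{CS} found it for $\Kon(G(k,n),d)$ when $n\geq k+d$. For a fixed target these theorems cover only finitely many degrees. In large degree, to our knowledge, even the order of magnitude of the cone has been unknown. In this paper, we determine the effective cone of $\Kon(\PP^r,d)$ up to a universal constant for all $r\geq2$ and all $d$, and with the asymptotically sharp constant as $r$ grows. Theorem \ref{main} contains the statement for projective spaces, Theorem \ref{grass} the statement for Grassmannians, and Theorem \ref{walls} the application to stable base loci.
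\smallskip

The N\'eron--Severi space of $\Kon(\PP^r,d)$ has a basis consisting of the class $H$ of curves meeting a codimension two linear space and the boundary classes $\Delta_i$, $1\leq i\leq d/2$. The problem is to decide when a class
$$D=H-\sum_i b_i\Delta_i$$
is effective. By \cite{CHS1}, it is necessary that $b_i\leq \frac{i(d-i)}{d+1}$ for all $i$. We prove that it is sufficient that
$$b_i\ \leq\ \frac{1}{1+2\eps_r}\cdot\frac{i(d-i)}{d+1}\qquad\text{for all } i,$$
where $\eps_r=O(r^{-1/3})$ is explicit and \emph{does not depend on $d$}. Thus rational plane curves of degree $d$ have the same effective cone as rational normal curves of degree $d$, up to a bounded factor. In terms of the extremal class $\ddeg$ of \cite{CHS1}, we show that $\ddeg+\eps_rH$ is always effective. We also show that no number smaller than $1/(r-1)$ can take the place of $\eps_r$.
\smallskip

The classical constructions give bounds that deteriorate with the degree. Plane curves with a node on a fixed line form a divisor of class $\ddeg+(d-2)H$. For $r\geq 3$, the maximal rank theorem for rational curves (\cite{Hi}, \cite{BE}) and the Grothendieck--Riemann--Roch formula show that $\ddeg+\frac{m-1}{2}H$ is effective once $\binom{m+r}{r}\geq md+1$. This requires $m$ to be of order $d^{1/(r-1)}$. Our theorem shows that for fixed $r$ and large $d$ all these classes are far from the boundary of the cone. It also has an enumerative meaning. In a one-parameter family containing a general rational plane curve, the number of members tangent to a line is at most an absolute constant times the number through a point. For special families the ratio reaches $2(d-1)$.
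\smallskip

Chen and Coskun \cite{CC1} computed the stable base locus decomposition of $\Kon(G(k,n),d)$ for $d=2,3$. Further results in degree at most four appear in \cite{Ch}, \cite{CC2} and \cite{CM}, and Massarenti \cite{Ma} recently proved that $\Kon(\PP^r,4)$ is a Mori dream space. Jow \cite{Jo} found the effective cone of the Quot scheme compactification, which has Picard rank at most two, in every degree. The cones with $r<d$ are needed to extend \cite{CC1} even for large targets, because they give the walls at which loci of degenerate curves enter the base locus.
\smallskip

Our divisors come from a count of sections. As in \cite{CHS2}, a hyperplane section of a rational curve gives a point of $\Mb{d}$. It also gives $d$ points of $\PP^{r-1}$. When the curve becomes tangent to the hyperplane, two points collide on both sides at once. We therefore look for sections on $\Mb{d}\times(\PP^{r-1})^d$ that vanish to high order along these $\binom d2$ loci. Each locus costs a fraction of order $1/d$ of the sections, so adding up the costs fails for large $d$. Instead we estimate the cost of one condition in the presence of all the others, using the log-concavity of the volume. The pattern is that of the Lov\'asz local lemma \cite{EL} and its version for subspaces \cite{AKS}. Bakker and Grushevsky \cite{BG} have used volume estimates, based on Weil--Petersson asymptotics, to produce divisors of small slope on $\overline{M}_g$.
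\smallskip

We do not find the exact cone when $r<d$, and we have not optimized the constants. The true rate of convergence in $r$ lies between $r^{-1}$ and $r^{-1/3}$.
\smallskip

The paper is organized as follows. In \S\ref{prelim}, we fix notation and state the results that we quote. In \S\ref{config}, we prove the volume estimate. We apply it to projective spaces in \S\ref{proj} and to Grassmannians in \S\ref{grassec}.

\section{Preliminary definitions and background}\label{prelim}

In this section, we collect what we need about divisor classes on Kontsevich spaces, about $\Mb{d}$ and about volumes.

\begin{notation}
We work over $\mathbb C$ and assume $d\geq 2$. A rational divisor class is \emph{effective} if a positive multiple has a non-zero section. We write $\langle D_1,\dots,D_j\rangle$ for the closed cone spanned by $D_1,\dots,D_j$. The Grassmannian $G(k,n)$ of $k$-dimensional subspaces of an $n$-dimensional space $V$ is taken in its Pl\"ucker embedding, and $\PP^r=G(1,r+1)$. Let $\pi$ be the projection from the universal curve to $\Kon(G(k,n),d)$, let $\omega$ be its relative dualizing class, let $ev$ be the evaluation morphism and put $L=ev^*\OO(1)$.
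\end{notation}

We use the following classes (see \cite{Pa}, \cite{CS}).
\smallskip

\noindent$\bullet$ $H=\pi_*(L^2)$ is the sum of $\Hh=\pi_*ev^*\sigma_{1,1}$ and $\HH=\pi_*ev^*\sigma_2$. When the target is $\PP^r$, we have $\Hh=0$ and $\HH=H$.
\smallskip

\noindent$\bullet$ $\Delta_i$, for $1\leq i\leq d/2$, is the boundary divisor whose general member has two components, of degrees $i$ and $d-i$. We put $\Delta=\sum\Delta_i$.
\smallskip

\noindent$\bullet$ $T=\pi_*(L\cdot(L+\omega))$ is the class of curves tangent to a hyperplane. It satisfies
\begin{equation}\label{T}
T=\frac{d-1}{d}H+\sum_i\frac{i(d-i)}{d}\Delta_i.
\end{equation}

\noindent$\bullet$ $\ddeg=\HH-\frac12T$ and $\ddeg'=\Hh-\frac12T$. The isomorphism $G(k,n)\cong G(n-k,n)$ exchanges them. When $n=k+d$, $\ddeg$ is the class of the maps whose linear spaces fail to span $V$. When the target is $\PP^r$,
\begin{equation}\label{deg}
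2d\,\ddeg=(d+1)H-\sum_i i(d-i)\Delta_i .
\end{equation}

\noindent$\bullet$ If $k\geq2$ divides $d$, then $\dunb$ is the class of the divisor of maps along which the tautological subbundle is unbalanced.

\begin{theorem}\label{known}
Identify the N\'eron--Severi spaces for different targets by means of the classes above.
\begin{enumerate}
\item \cite{CHS1} For $r\geq 2$, the effective cone of $\Kon(\PP^r,d)$ increases with $r$. It equals $\langle\ddeg,\Delta_i\rangle$ for $r\geq d$.
\item \cite{CS} For $2\leq k\leq n-2$, the effective cone of $\Kon(G(k,n),d)$ increases with $n$ and is constant for $n\geq k+d$. If $k$ divides $d$, its stable value is $\langle\ddeg,\dunb,\Delta_i\rangle$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{outer}
For $G(d,2d)$, the subbundle is unbalanced exactly when it has a trivial summand, so $\dunb=\ddeg'$. Applying (2) to $G(k,n)$ and to its dual, we see that the effective cone always lies in $\langle\ddeg,\ddeg',\Delta_i\rangle$, with equality when $k\geq d$ and $n-k\geq d$.
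\end{remark}

On $\Mb{d}$, let $\psi_1,\dots,\psi_d$ be the cotangent classes and let $\psi$ be their sum. Let $\delta_{ij}$ be the boundary divisor where the points $i$ and $j$ come together. Let $B_j$, for $2\leq j\leq d/2$, be the sum of the boundary divisors of type $(j,d-j)$. Let $\kappa=\psi-\sum B_j$ be the first kappa class, which is ample. We use the following standard facts (see \cite{AC}, \cite{Ka}). First,
\begin{equation}\label{kappa}
\psi=\sum_j\frac{j(d-j)}{d-1}B_j,\qquad \kappa=\sum_j\Big(\frac{j(d-j)}{d-1}-1\Big)B_j .
\end{equation}
In particular, $\frac{2(d-2)}{d-3}\kappa-\psi$ is effective. Second, let $\phi:\Mb{d}\to\Mb{d-1}$ forget the point $2$. Then
\begin{equation}\label{forget}
\kappa=\phi^*\kappa+\psi_2,\qquad \psi_1=\phi^*\psi_1+\delta_{12}.
\end{equation}
The morphism $\phi$ identifies $\delta_{12}$ with $\Mb{d-1}$. Under this identification, $\kappa$ restricts to $\kappa$ and the conormal bundle of $\delta_{12}$ is $\psi_1$. Third, $|\psi_2|$ is base-point-free and embeds a smooth fiber of $\phi$ as a rational normal curve of degree $d-3$.
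\smallskip

The volume of a class on a smooth projective variety $Y$ of dimension $N$ is $\vol(\alpha)=\lim N!\,h^0(m\alpha)/m^N$, where $m$ runs over sufficiently divisible integers.

\begin{theorem}[\cite{BFJ}, \cite{LM}]\label{volume}
The volume extends to a continuous function on $N^1(Y)_{\mathbb R}$, homogeneous of degree $N$ and positive exactly on the big cone. On the big cone, $\log\vol$ is concave and continuously differentiable.
\end{theorem}

Consequently, the differential $\ell$ of $\log \vol$ at a big class $\alpha$ is non-negative on effective classes and satisfies
\begin{equation}\label{concave}
\ell(\alpha)=N,\qquad \vol(\alpha+\beta)\leq e^{\ell(\beta)}\vol(\alpha)\quad\text{for every class }\beta .
\end{equation}

\section{Pointed curves and configurations of points}\label{config}

In this section, we let $r\geq2$ and $d\geq5$ and construct the sections from which our divisors will come.

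\begin{notation}
Put $P=\PP^{r-1}$, and let $R=\bigoplus R_m$ be its homogeneous coordinate ring. Let
$$X=\Mb{d}\times P^d,\qquad N=\dim X=d-3+d(r-1).$$
Let $h_i$ be the hyperplane class of the $i$th copy of $P$, and put $h=\sum h_i$. For $i\neq j$, let
$$Z_{ij}=\{(x,p_1,\dots,p_d)\in X\ |\ x\in\delta_{ij},\ p_i=p_j\}.$$
This is a smooth irreducible subvariety of codimension $r$. Choose a smooth projective birational model $Y\to X$ dominating the blow-up of each $Z_{ij}$. Let $E_{ij}\subset Y$ be the strict transform of the corresponding exceptional divisor. Put $E=\sum_{i<j}E_{ij}$ and $E_i=\sum_{j\neq i}E_{ij}$. Fix a rational number $a>0$. Omitting pull-backs from the notation, we define the classes
$$\alpha_s=a\kappa+h-sE \qquad (s\geq 0)$$
on $Y$.
\end{notation}

For a line bundle $A$ on $X$ and integers $s_{ij}$, the sections of $A-\sum s_{ij}E_{ij}$ are the sections of $A$ with multiplicity at least $s_{ij}$ along $Z_{ij}$. Hence the volumes of such classes are invariant under the symmetric group $\mathfrak S_d$. By continuity of the volume, it suffices to prove the next two lemmas for rational values of the parameters. The first is a familiar estimate of Macaulay type.

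\begin{lemma}\label{growth}
For $u\geq0$, we have $\vol(\alpha_s+uh_i)\geq(1+u)^{r-1}\vol(\alpha_s)$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite-dimensional vector space and let $W\subset Q\otimes R_m$ be a subspace. We claim that
$$\dim R_1W\ \geq\ \frac{m+r}{m+1}\dim W=\frac{\dim R_{m+1}}{\dim R_m}\dim W.$$
After choosing a basis of $Q$ and passing to initial terms, we may assume that $W$ is spanned by monomials. Let each monomial $q\otimes x_1^{\nu_1}\cdots x_r^{\nu_r}$ of $W$ give the weight $\nu_j+1$ to its product with $x_j$. Each monomial of $W$ gives total weight $m+r$, and each monomial of $R_1W$ receives at most $m+1$. This proves the claim.

Now take $W=H^0(m\alpha_s)$, with $R_m$ the space of forms on the $i$th copy of $P$. Then $R_{um}W\subset H^0(m(\alpha_s+uh_i))$. By the claim, its dimension is at least $\dim W\cdot\dim R_{m+um}/\dim R_m$. Let $m$ tend to infinity.
\end{proof}

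The second lemma bounds the cost of raising the multiplicity along a single $Z_{ij}$. The factor $1/(d-3)$ is what makes the final result uniform in $d$.

\begin{lemma}\label{cost}
For $0\leq s<c<1$, we have
$$\vol(\alpha_s)-\vol\big(\alpha_s-(c-s)E_{12}\big)\ \leq\ \frac{c\,(2c-c^2)^{r-1}}{a(d-3)}\,\vol(\alpha_s+c\psi_1+sE_1+sE_2).$$
\end{lemma}

\begin{proof}
Let $m$ be sufficiently divisible. Consider $\Mb{d}\times P^{d-2}$, where the copies of $P$ are labeled $3,\dots,d$. The loci $Z_{ij}$ with $i,j\geq 3$ make sense in this product. For a line bundle $A$ on $\Mb{d}$, let $W(A)$ be the space of sections of $A+m(h_3+\dots+h_d)$ with multiplicity at least $sm$ along all these loci. Define $W'(A')$ in the same way for a line bundle $A'$ on $\Mb{d-1}$, whose markings are $1,3,\dots,d$. Put
$$W=W(am\kappa),\qquad w'=\dim W'(am\kappa+cm\psi_1).$$
Then $H^0(m\alpha_s)\subset W\otimes R_m\otimes R_m$, where the last two factors are the forms in $p_1$ and $p_2$.
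\smallskip

\noindent$\bullet$ Vanishing along $\delta_{12}$. Let $W_t\subset W$ consist of the sections that vanish to order at least $t$ along $\delta_{12}$. Since $d\geq5$, this divisor contains no $Z_{ij}$ with $i,j\geq3$. Dividing by its equation therefore preserves the multiplicities along these loci. Restricting to $\delta_{12}$ does not lower them. We obtain an injection
$$W_t/W_{t+1}\hookrightarrow W'(am\kappa+t\psi_1).$$
Since $\psi_1$ has a non-zero section, the target has dimension at most $w'$ for $t\leq cm$. Hence $\dim W/W_{cm}\leq cm\,w'$.
\smallskip

\noindent$\bullet$ Vanishing along the diagonal. Let $J\subset R_m\otimes R_m$ consist of the forms with multiplicity at least $cm$ along $p_1=p_2$. By Euler's formula, a form lies in $J$ as soon as its partial derivatives of order $cm-1$ with respect to $p_2$ vanish on the diagonal. The restriction of such a derivative to the diagonal is a form of degree $2m-cm+1$. So the codimension of $J$ is at most
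$$q_m=\dim R_{cm-1}\cdot\dim R_{2m-cm+1}.$$
Note that $q_m/(\dim R_m)^2$ tends to $(2c-c^2)^{r-1}$.

Every element of $W_{cm}\otimes R_m\otimes R_m+W\otimes J$ has multiplicity at least $cm$ along $Z_{12}$. The quotient of $W\otimes R_m\otimes R_m$ by this subspace is $(W/W_{cm})\otimes((R_m\otimes R_m)/J)$. Intersecting with $H^0(m\alpha_s)$, we find
\begin{equation}\label{upper}
h^0(m\alpha_s)-h^0\big(m\alpha_s-m(c-s)E_{12}\big)\leq cm\,w'q_m .
\end{equation}

\noindent$\bullet$ Restoring the second point. The bundle $am\psi_2$ has $am(d-3)+1$ sections that are linearly independent on a general fiber of $\phi$. Multiply them by the pull-backs of a basis of $W'(am\kappa+cm\psi_1)$ and by the equation of $cm\,\delta_{12}$. The products are linearly independent. They lie in $W(am\kappa+cm\psi_1)$, by \eqref{forget} and because forgetting the point $2$ maps $Z_{ij}$ to $Z_{ij}$ for $i,j\geq3$. Moreover,
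$$W(am\kappa+cm\psi_1)\otimes R_m\otimes R_m=H^0\big(m(\alpha_s+c\psi_1+sE_1+sE_2)\big).$$
It follows that
\begin{equation}\label{lower}
am(d-3)\,w'\,(\dim R_m)^2\leq h^0\big(m(\alpha_s+c\psi_1+sE_1+sE_2)\big).
\end{equation}
Eliminate $w'$ between \eqref{upper} and \eqref{lower}, and let $m$ tend to infinity.
\end{proof}

\begin{proposition}\label{big}
Let $a>0$ and $0<b<c<1$ be rational numbers such that
\begin{equation}\label{condition}
\eta:=\frac ca\,(2c-c^2)^{r-1}\,e^{3c/a+2}\ \leq\ \frac{c-b}{20c}.
\end{equation}
Then $a\kappa+h-bE$ is big for every $d\geq5$.
\end{proposition}

\begin{proof}
Let $I$ be the set of $s\in[0,b]$ for which $\alpha_s$ is big. It is an interval containing $0$, and it is open in $[0,b]$. For $s\in I$, let $\ell_s$ be the differential of $\log\vol$ at $\alpha_s$. By symmetry, $\ell_s(\psi_i)$ and $\ell_s(E_{ij})$ do not depend on the indices. We claim that
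\begin{equation}\label{gap}
s\,\ell_s(E)\leq\frac{d-3}2\qquad\Longrightarrow\qquad b\,\ell_s(E)\leq\frac{d-3}4 .
\end{equation}

Assume the first inequality. Differentiating Lemma \ref{growth} at $u=0$ gives $\ell_s(h_i)\geq r-1$. Since $\ell_s(\alpha_s)=N$, we get
$$a\,\ell_s(\kappa)=N-\ell_s(h)+s\,\ell_s(E)\leq\tfrac32(d-3).$$
As $\frac{2(d-2)}{d-3}\kappa-\psi$ is effective, it follows that
$$\ell_s(\psi_1)=\frac{\ell_s(\psi)}d\leq\frac3a .$$
Since $\sum_iE_i=2E$, we also have
$$s\,\ell_s(E_1+E_2)=\frac4d\,s\,\ell_s(E)\leq2.$$
By \eqref{concave}, the volume on the right of Lemma \ref{cost} is therefore at most $e^{3c/a+2}\vol(\alpha_s)$. That lemma and a second application of \eqref{concave} now give
$$1-\frac{\eta}{d-3}\ \leq\ \frac{\vol(\alpha_s-(c-s)E_{12})}{\vol(\alpha_s)}\ \leq\ e^{-(c-s)\ell_s(E_{12})}.$$
Here $\eta\leq1/20$ and $c-s\geq c-b$, so $(c-b)\,\ell_s(E_{12})\leq2\eta/(d-3)$. Summing over all pairs and using \eqref{condition}, we obtain
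$$b\,\ell_s(E)\leq\frac{b\,\eta}{c-b}\cdot\frac{d(d-1)}{d-3}\leq\frac{d(d-1)}{20(d-3)}\leq\frac{d-3}4 .$$
The last step uses $d(d-1)\leq5(d-3)^2$, which holds for $d\geq5$. This proves \eqref{gap}.

The function $s\mapsto s\,\ell_s(E)$ is continuous on $I$ by Theorem \ref{volume}, and it vanishes at $0$. By \eqref{gap}, it never takes the value $(d-3)/2$. It therefore stays below this value, and the conclusion of \eqref{gap} holds on all of $I$. The derivative of $\log\vol(\alpha_s)$ with respect to $s$ is $-\ell_s(E)$, so
$$\vol(\alpha_s)\geq e^{-(d-3)/4}\vol(\alpha_0)\qquad\text{for all }s\in I.$$
By continuity of the volume, $I$ is closed. Hence $I=[0,b]$.
\end{proof}

\section{Degree $d$ maps to projective spaces}\label{proj}

In this section, we let $r\geq2$ and bound the effective cone of $\Kon(\PP^r,d)$. We first transport the sections of \S\ref{config} to the Kontsevich space.

\begin{lemma}\label{transfer}
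Let $d\geq5$, and let $a,b$ be positive rational numbers. If $a\kappa+h-bE$ is effective on $Y$, then the class
$$(1-a)H-\frac{b-3a}{2}\,T-a\Delta$$
is effective on $\Kon(\PP^r,d)$.
\end{lemma}

\begin{proof}
Identify $P$ with the hyperplane $x_0=0$ in $\PP^r$. Let $U$ be the open set of automorphism-free stable maps $f:C\to\PP^r$ of one of the following two kinds.
\begin{enumerate}
\item $C$ has at most one node, and $f^{-1}(P)$ consists of $d$ distinct smooth points.
\item $C$ is smooth, and $f^{-1}(P)$ consists of one double point and $d-2$ simple points.
\end{enumerate}
The complement of $U$ has codimension at least two. Indeed, this holds for the locus of maps with automorphisms \cite{Pa}, and the general point of each $\Delta_i$ is of the first kind. For a map $[f_0:\dots:f_r]$ with smooth domain, $f^{-1}(P)$ is the divisor of the binary form $f_0$, and the excluded forms have codimension at least two. It therefore suffices to prove effectivity on the smooth variety $U$.

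Let $\sigma:\widetilde U\to U$ be the $\mathfrak S_d$-cover parameterizing orderings $y_1,\dots,y_d$ of the divisor $f^{-1}(P)$. Near a double point, this divisor has the equation $x^2=u$, where $u$ is a local equation of the tangency divisor. The cover is given there by $u=w^2$, with $y_i=w$ and $y_j=-w$. Thus $\widetilde U$ is smooth, and the reduced divisors $\Gamma_{ij}=\{y_i=y_j\}$ satisfy $2\sum_{i<j}\Gamma_{ij}=\sigma^*T$. Stabilizing the pointed curve gives a morphism
$$\varphi:\widetilde U\to X,\qquad (f,y_1,\dots,y_d)\mapsto\big((C,y_1,\dots,y_d),\,f(y_1),\dots,f(y_d)\big).$$
On a dense open subset of $\widetilde U$ we may write $f_0=\prod(x-y_i)$, with the $y_i$ and $f_1,\dots,f_r$ varying freely. So $\widetilde U$ is irreducible. The values of $f_1,\dots,f_r$ at the $y_i$ can be prescribed arbitrarily, so $\varphi$ is dominant.

We now compute pull-backs. The section $\prod_i x_1(f(y_i))$ of $\varphi^*h$ is the pull-back of the norm of $x_1$ from $ev^{-1}(P)$ to $U$. The divisor of this norm is $\pi_*ev^*[x_0=x_1=0]$. Hence $\varphi^*h=\sigma^*H$.

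Along $\Gamma_{ij}$ the sections $y_i$ and $y_j$ meet transversally, so $\Gamma_{ij}$ occurs in $\varphi^*\delta_{ij}$ with multiplicity one. Over $\Delta_j$ with $j\geq2$, the pointed curve is already stable, so $\sigma^*\Delta_j$ occurs in $\varphi^*B_j$ with multiplicity one. Elsewhere, including over $\Delta_1$, the stabilized curve is smooth. By \eqref{kappa} and \eqref{T}, $\varphi^*\kappa$ is therefore the pull-back of
$$\frac{d-3}{d-1}\cdot\frac T2+\sum_{j\geq1}\Big(\frac{j(d-j)}{d-1}-1\Big)\Delta_j=\frac32T-H-\Delta .$$
(The term $j=1$ is zero. This is a case of the pull-back formula in \cite{CHS2}.)

Take a non-zero section of $m(a\kappa+h)$ with multiplicity at least $bm$ along every $Z_{ij}$. Its pull-back to $\widetilde U$ is non-zero. Since $\varphi(\Gamma_{ij})\subset Z_{ij}$, it vanishes to order at least $bm$ along every $\Gamma_{ij}$. Hence the pull-back under $\sigma$ of $a(\frac32T-H-\Delta)+H-\frac b2T$ is effective. Pushing forward by the finite morphism $\sigma$ proves the lemma.
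\end{proof}

The next lemma gives an obstruction in the other direction.

\begin{lemma}\label{obstruction}
If $\ddeg+\eps H$ is effective on $\Kon(\PP^r,d)$, then $\eps\geq\frac{d-r}{d(r-1)}$.
\end{lemma}

\begin{proof}
Theorem \ref{known} gives $\eps\geq0$, so we may assume $d>r$. Choose positive integers $\mu,\nu$ with $\mu=2\nu(1+\eps)$ and an effective divisor $D$ linearly equivalent to $\mu H-\nu T$. Let $H_0$ be the divisor of curves meeting $x_0=x_1=0$, and let $T_0$ be the divisor of curves tangent to $x_0=0$. There is a rational function $g$ with divisor $D+\nu T_0-\mu H_0$.

In the vector space of tuples $(f_0,\dots,f_r)$ of binary forms of degree $d$, the tuples with a common root form an irreducible subvariety $\mathcal Z$ of codimension $r\geq2$. The function
$$F=g\cdot\operatorname{Res}(f_0,f_1)^\mu/\operatorname{Disc}(f_0)^\nu$$
is regular outside $\mathcal Z$. It is therefore a homogeneous polynomial, of degree $\lambda=2d\mu-2(d-1)\nu$. Approach a general point of $\mathcal Z$ along a general line. The limiting stable map is a general curve of degree $d-1$ with a general line attached, so it does not lie in $H_0$. At the limit, $g$ is regular, the discriminant is non-zero and the resultant vanishes. Hence $F$ has multiplicity at least $\mu$ along $\mathcal Z$.

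The polynomials of degree $\lambda$ with this property form a representation of $GL_{r+1}$. So we may replace $F$ by one that is homogeneous in each $f_j$ and has degree at least $\lambda/(r+1)$ in $f_0$. Fix a general $f_0$, with roots $y_1,\dots,y_d$. Then $F$ becomes a non-zero polynomial in $f_1,\dots,f_r$ of degree at most $\lambda r/(r+1)$. For each $i$, it lies in the $\mu$th power of the ideal $(f_1(y_i),\dots,f_r(y_i))$. The $rd$ linear forms $f_j(y_i)$ are independent, so its degree is at least $d\mu$. The inequality $d\mu\leq\lambda r/(r+1)$ is equivalent to the assertion.
\end{proof}

\begin{definition}
Put $\eps_r=10^{12}$ for $2\leq r\leq343$, and
$$\eps_r=\frac{5}{\lfloor(r-1)^{1/3}\rfloor-6}\qquad\text{for }r\geq344 .$$
\end{definition}

\begin{theorem}\label{main}
For all $r\geq2$ and $d\geq2$, the class $\ddeg+\eps_rH$ is effective on $\Kon(\PP^r,d)$. Consequently, the following hold for a rational class $D=H-\sum b_i\Delta_i$.
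\begin{enumerate}
\item If $b_i\leq\dfrac1{1+2\eps_r}\cdot\dfrac{i(d-i)}{d+1}$ for every $i$, then $D$ is effective.
\smallskip
\item If $b_i>\dfrac{i(d-i)}{d+1}$ for some $i$, then $D$ is not pseudo-effective.
\end{enumerate}
If $\eps<1/(r-1)$, then $\ddeg+\eps H$ is not effective for large $d$.
\end{theorem}

\begin{proof}
Suppose first that $d\geq5$. Let $a,b,c$ satisfy \eqref{condition} and $b>3a$. Apply Proposition \ref{big} and Lemma \ref{transfer}, add $a\Delta$ and divide by $b-3a$. We find that $tH-\frac12T=\ddeg+(t-1)H$ is effective for
$$t=\frac{1-a}{b-3a}.$$
Since $H$ is effective, it remains to choose the parameters so that $t-1\leq\eps_r$.
\smallskip

\noindent$\bullet$ For any $r\geq2$, take $a=10^{-12}$, $b=4a$ and $c=5a$. Then $\eta\leq50\,a\,e^{17}<1/100$, and the right side of \eqref{condition} equals $1/100$. Here $t<10^{12}$.
\smallskip

\noindent$\bullet$ For $r\geq344$, put $q=\lfloor(r-1)^{1/3}\rfloor\geq7$. Take $a=1/q$, $b=1-3/q$ and $c=1-2/q$. Then $(2c-c^2)^{r-1}\leq(1-4/q^2)^{q^3}\leq e^{-4q}$, so
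$$\eta\leq q\,e^{-4q}e^{3q-4}\leq\frac1{20q}\leq\frac{c-b}{20c}.$$
Here $t=\frac{q-1}{q-6}=1+\eps_r$.
\smallskip

Now let $d\leq4$. If $r\geq d$, then $\ddeg$ itself is effective. Otherwise $r\leq3$, and by Theorem \ref{known} it suffices to treat plane curves. The discriminant of the $d$ points cut out on a fixed line defines a divisor of class $2(d-1)H$ containing the tangency divisor. So $(d-1)H-\frac12T=\ddeg+(d-2)H$ is effective.

This proves the first assertion. By \eqref{deg},
$$2d(\ddeg+\eps_rH)=(d+1+2d\eps_r)H-\sum i(d-i)\Delta_i,$$
and $d+1+2d\eps_r\leq(1+2\eps_r)(d+1)$. This gives (1). Part (2) follows from Theorem \ref{known}, and the last assertion from Lemma \ref{obstruction}.
\end{proof}

\begin{corollary}
For every $d$ there is a dense open subset of $\Kon(\PP^2,d)$ such that every irreducible complete curve $B$ meeting it satisfies
$$T\cdot B\leq2(1+\eps_2)\,H\cdot B.$$
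\end{corollary}

\begin{proof}
Take the complement of a divisor given by Theorem \ref{main}.
\end{proof}

\begin{example}
The restriction to an open set is necessary. A general pencil of plane curves of degree $d$ with a fixed $(d-1)$-fold point has $H\cdot B=1$ and $T\cdot B=2(d-1)$.
\end{example}

\begin{remark}\label{projection}
Let $\PP^{r'}\dashrightarrow\PP^r$ be a linear projection with $r\geq2$. The stable maps that meet the center have codimension $r$. Away from them the projection induces a morphism of Kontsevich spaces, which preserves $L$ and $\omega$. Hence it pulls back $H$ to $H$ and $T$ to $T$.
\end{remark}

Projections carry the theorem over to many other targets.

\begin{corollary}
Let $X'\subset\PP^{r'}$ be a smooth projective variety containing a free line $l$ with $-K_{X'}\cdot l\geq r+1\geq3$. Then, for every $d$, the class $(1+\eps_r)H-\frac12T$ is effective on the reduced component of $\Kon(X',d)$ that contains the $d$-fold covers $\PP^1\to l$.
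\end{corollary}

\begin{proof}
The normal bundle $N_{l/X'}$ is a globally generated subbundle of $\OO(1)^{r'-1}$ of degree at least $r-1$. It therefore contains $\OO(1)^{r-1}$, which is the normal bundle of $l$ in a linear space $\PP^r\supset l$. Project onto this $\PP^r$ from a complementary linear space. The differential $T_{X'}|_l\to T_{\PP^r}|_l$ is a split surjection. Hence $H^0(f^*T_{X'})\to H^0(f^*T_{\PP^r})$ is surjective for every cover $f:\PP^1\to l$. Both moduli stacks are smooth at $f$, so our component dominates $\Kon(\PP^r,d)$. It is therefore not contained in the pull-back to $\Kon(\PP^{r'},d)$ of a divisor given by Theorem \ref{main}. Remark \ref{projection} gives the class of this pull-back.
\end{proof}

For instance, the corollary applies to every smooth hypersurface of degree at most $r'-r$ in $\PP^{r'}$.

\section{Degree $d$ maps to Grassmannians}\label{grassec}

In this section, we let $1\leq k\leq n-2$ and study $\Kon(G(k,n),d)$.

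\begin{definition}
Write $V=V_0\oplus V_1$ with $\dim V_0=k-1$. Embed $\PP(V_1)=\PP^{n-k}$ in $G(k,n)$ by sending a line $l\subset V_1$ to $V_0\oplus l$. For $2\leq s\leq n-k$, fix a linear subspace $\PP^s\subset\PP(V_1)$. Let $\mathcal C_s\subset\Kon(G(k,n),d)$ be the union of the $GL(V)$-translates of $\Kon(\PP^s,d)$.
\end{definition}

In \cite{CC1}, this locus is denoted by $\mathcal C[(s)^*]$. For $k=1$, it consists of the curves that span a linear space of dimension at most $s$.

\begin{lemma}\label{retract}
Let $\eps\in\QQ$. The stable base locus of $\ddeg+\eps\HH$ does not contain $\mathcal C_s$ if and only if $\ddeg+\eps H$ is effective on $\Kon(\PP^s,d)$.
\end{lemma}

\begin{proof}
The classes $\HH$ and $T$ restrict to $H$ and $T$ on $\Kon(\PP^s,d)$. Stable base loci are $GL(V)$-invariant. So if the stable base locus does not contain $\mathcal C_s$, it does not contain $\Kon(\PP^s,d)$, and the restricted class is effective.

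For the converse, consider the rational map
$$\gamma:G(k,n)\dashrightarrow\PP(V_1),\qquad\Lambda\mapsto\Lambda\cap V_1 .$$
It is regular along $\PP(V_1)$ and is the identity there. We claim that the induced rational map of Kontsevich spaces pulls back $H$ to $\HH$ and $T$ to $T$. This is clear for $k=1$, so assume $k\geq2$. The map $\gamma$ is given by Pl\"ucker coordinates. Its base scheme is defined by the maximal minors of $\Lambda\to V/V_1$, so it is a reduced Schubert variety $\Sigma_{1,1}$.

General complete intersection curves $B$ span the space of curve classes and avoid the indeterminacy locus. It is enough to check the claim on them. The total space of the family over $B$ meets $\Sigma_{1,1}$ transversally in $\HH\cdot B$ points, which lie on smooth fibers. Blowing up these points resolves the map to $\PP(V_1)$. If $\mathcal E$ is the exceptional divisor, then $L$ and $\omega$ are replaced by $L-\mathcal E$ and $\omega+\mathcal E$. The claim follows from
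$$(L-\mathcal E)^2=(H-\Hh)\cdot B=\HH\cdot B,\qquad (L-\mathcal E)\cdot(L+\omega)=T\cdot B.$$

Compose $\gamma$ with a linear projection onto $\PP^s$. We obtain a rational retraction of $\Kon(G(k,n),d)$ onto $\Kon(\PP^s,d)$ that is regular along the latter. By the claim and Remark \ref{projection}, it pulls back an effective $\QQ$-divisor of class $\ddeg+\eps H$ to one of class $\ddeg+\eps\HH$. The support of this pull-back does not contain $\Kon(\PP^s,d)$.
\end{proof}

\begin{theorem}\label{walls}
Let $2\leq s\leq n-k$ and $\eps\in\QQ$. For every $d\geq2$, the following hold on $\Kon(G(k,n),d)$.
\begin{enumerate}
\item If $\eps<\frac{d-s}{d(s-1)}$, then the stable base locus of $\ddeg+\eps\HH$ contains $\mathcal C_s$.
\item If $\eps\geq\eps_s$, then the stable base locus of $\ddeg+\eps\HH$ does not contain $\mathcal C_s$.
\end{enumerate}
In particular, for fixed $\eps>0$, the number of loci $\mathcal C_s$ in the stable base locus is bounded independently of $k$, $n$ and $d$.
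\end{theorem}

\begin{proof}
Combine Lemma \ref{retract} with Lemma \ref{obstruction} and Theorem \ref{main}. The last statement holds because $\eps_s$ tends to zero.
\end{proof}

\begin{example}
For $d=3$ and $s=2$, the wall is at $\eps=1$, and $\ddeg+\HH$ is the class $S$ of \cite{CC1}. For general $d$, the stable base locus of $\ddeg$ on $\Kon(\PP^d,d)$ contains all of $\mathcal C_2\subset\dots\subset\mathcal C_{d-1}$. By Theorem \ref{walls}, all but boundedly many of the corresponding walls lie between $\ddeg$ and $\ddeg+\eps H$, however large $d$ is.
\end{example}

\begin{theorem}\label{grass}
Let $2\leq k\leq n-2$ and $d\geq2$. Let $\operatorname{Eff}$ be the effective cone of $\Kon(G(k,n),d)$.
\begin{enumerate}
\item We have
$$\langle\ddeg+\eps_{n-k}\HH,\ \ddeg'+\eps_k\Hh,\ \Delta_i\rangle\ \subset\ \operatorname{Eff}\ \subset\ \langle\ddeg,\ \ddeg',\ \Delta_i\rangle.$$
\item If $k$ divides $d$, then
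$$\langle\ddeg+\eps_{n-k}\HH,\ \dunb,\ \Delta_i\rangle\ \subset\ \operatorname{Eff}\ \subset\ \langle\ddeg,\ \dunb,\ \Delta_i\rangle.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusions on the right are Remark \ref{outer} and Theorem \ref{known}. Theorem \ref{walls} with $s=n-k$ shows that $\ddeg+\eps_{n-k}\HH$ is effective. The same statement for $G(n-k,n)$ shows that $\ddeg'+\eps_k\Hh$ is effective. If $k$ divides $d$, then $\OO_{\PP^1}(-d/k)^k$ is a subbundle of $\OO_{\PP^1}^n$, since $n>k$. The general map is therefore balanced, and $\dunb$ is effective.
\end{proof}

\begin{remark}
The outer cones in Theorem \ref{grass} were known to be attained when the dimensions of the Grassmannian grow at least linearly with $d$. The theorem approximates their generators with errors $O((n-k)^{-1/3})\HH$ and $O(k^{-1/3})\Hh$, without any relation between the degree and the target.
\end{remark}

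\end{document}
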